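\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\IM}{Im}
\newcommand\R{\mathbb R}
\newcommand\Po{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}
\newcommand\EE{\mathcal E}
\newcommand\KK{\mathcal K}
\newcommand\Gh{\mathbf G_h}
\newcommand\gU{\mathsf U}
\newcommand\gW{\mathsf W}
\newcommand\gY{\mathsf Y}
\newcommand\gE{\mathsf E}
\newcommand\gH{\mathsf H}
\newcommand\gF{\mathsf F}
\newcommand\gG{\mathsf G}
\newcommand\fU{\widehat{\mathsf U}}
\newcommand\fW{\widehat{\mathsf W}}
\newcommand\fY{\widehat{\mathsf Y}}

\begin{document}

\title{Unfitted edge elements and negative materials}
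\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper addresses the approximation of the three-dimensional time-harmonic Maxwell equations when the permittivity, the permeability, or both {\it change sign} across a curved interface. This happens for metals at optical frequencies and for metamaterials. Well-posedness then depends on the contrast of the coefficients and on the shape of the interface, see \cite{BCC,NS}. Our question is whether there is a finite element method that converges at the optimal rate {\it whenever the continuous problem is well posed}, that needs no relation between the mesh and the interface, and that produces no spurious eigenfrequencies.

For the plain Galerkin method, stability is known for large contrasts, or on meshes that are locally symmetric with respect to the interface \cite{CC,BCaC}. Such meshes can be built around the corners of a polygon. In two dimensions, suitable meshes also give convergence of the eigenvalues \cite{Halla}. In three dimensions no general construction is available, and the analysis of edge elements in \cite{Ciarlet}, for one sign-changing coefficient, relies on meshes of this kind.

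For {\it scalar} equations the symmetry has been removed in several ways: by optimization \cite{AL,CLR}, and, for smooth interfaces, by building a reflection into the formulation \cite{HHO}. The closest result in scope is that of \cite{BEP}, where a stabilized primal-dual method on fitted meshes is shown to be optimally convergent assuming well-posedness. For Maxwell's equations on a fitted mesh one could also minimize the $L^2$ residual of the first order system, which is stable for any well posed problem. However, the least-squares matrix does not depend holomorphically on the frequency, and this is a drawback for the eigenvalue problems of dispersive media.

Meshes that do not fit the interface are a difficulty for Maxwell's equations even with {\it positive} coefficients. Penalizing the tangential jump can cost one order of convergence \cite{CHO}. The optimal results that we know of are either of lowest order \cite{CCG,CGW}, or require a smooth interface and a solution that is at least piecewise $H^2$ \cite{CLLX}.

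Here we answer the question in the affirmative for passive media. The method uses standard N\'ed\'elec elements of any order $k\ge1$ on a quasi-uniform background mesh. The interface and the outer boundary are only Lipschitz, and they may cut the mesh in any way. The coefficients may be anisotropic, and both may change sign. We prove the following.
\begin{itemize}
\item The method is uniformly stable for small $h$ {\it if and only if} the continuous problem is well posed.
\item It converges for all data in $L^2$. The error in $H(\curl)$ is $O(h^s)$ for solutions that are piecewise in $H^s(\curl)$, for every $0<s\le k$.
\item For lossless dispersive media, near every real frequency at which the problem is Fredholm, there are exactly as many discrete eigenvalues as continuous ones, and they converge with order $h^{2s}$.
\end{itemize}
To our knowledge, no finite element method was known to have these properties in three dimensions. The second one appears to be new on unfitted meshes for positive coefficients as well.

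Our starting point is the treatment of curved edges by Beir\~ao da Veiga, Brezzi, Marini and Russo \cite{BBMR}. There, the functions on a curved set are restrictions of polynomials of the ambient space. The unknowns are the ambient polynomials themselves, called {\it generators}, even though some of them have a zero or tiny restriction. These {\it idle} generators are kept and stabilized, and the stabilization is required to be large enough, but not to be bounded by the energy. It is also observed in \cite{BBMR} that one generator cannot match the solution on both sides of a material interface. We use this scheme of ideas with two changes.

The first change is that the generators describe the electric field on one side of the interface and the magnetic field on the other. Both transmission conditions then become natural, and each generator has to match the solution on one side only. Couplings of a primal and a dual formulation go back at least to \cite{WW}, and were used for a scalar sign-changing problem, under conditions on the contrast, in \cite{BCZ}.

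The second change is that the stabilization is multiplied by the imaginary unit, so that the indefinite energy cannot cancel it. The stabilizing form itself is a ghost penalty \cite{Burman}, in the version used in \cite{LO}; see \cite{DDN} for ghost penalties for differential forms. Imaginary penalties are known from wave problems with large wave number \cite{Wu,FW}. Artificial dissipation has been used for sign-changing problems in \cite{CC}, and against spectral pollution in \cite{Marletta,Strauss}.

The main new step is Proposition \ref{prop:res}. It says that a generator with small stabilization cannot distinguish a test field from its interpolant. This transfers the continuous inf-sup condition to the discrete problem, with no use of discrete compactness and with no knowledge of the reason why the problem is well posed.

The paper proceeds as follows. Section \ref{sec:cont} presents the model problem and its formulation with one field on each side. The generators are introduced in Section \ref{sec:spaces}, and their stabilization in Section \ref{sec:stab}. In Section \ref{sec:disc} we state the discretized problem and bound the errors, for sources and for eigenvalues, by interpolation errors. These are estimated in Section \ref{sec:interp}, which ends with the rates of convergence.

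Several matters are left aside. All integrals are assumed to be computed exactly, and we report no numerical experiments. We do not treat locally refined meshes, junctions of three materials, or the non-real eigenfrequencies of absorbing media.

\section{The continuous problem}\label{sec:cont}

\subsection{Notation}
Functions are complex valued. For an open set $\OO\subset\R^3$ we write $(u,v)_\OO=\int_\OO u\cdot\bar v$, with norm $\|\cdot\|_\OO$. A norm without subscript is that of $L^2(\R^3)$. The space $H^s(\curl;\OO)$ consists of the fields that belong to $H^s(\OO)^3$ together with their curl. We omit $s$ when $s=0$, and $H_0(\curl;\OO)$ is the subspace with zero tangential trace. The polynomials of degree at most $k$ form the space $\Po_k$. For a matrix $c$ we set $\IM c=(c-c^*)/(2i)$. Constants denoted by $C$ depend neither on the mesh size nor on the position of the mesh with respect to the domains.

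By a {\it Lipschitz set} we mean a bounded open set $\OO$, possibly disconnected, that near each boundary point is the region below a Lipschitz graph. We use three standard properties. There are $\ell_0,c_0>0$ such that, for $x\in\OO$ and $0<t\le\ell\le\ell_0$:
\begin{itemize}
\item[{\bf G1)}] the set $\OO\cap B(x,\ell)$ contains a ball of radius $c_0\ell$;
\item[{\bf G2)}] every point of $\OO\cap B(x,\ell)$ is joined to $x$ by a path in $\OO$ of length at most $\ell/c_0$;
\item[{\bf G3)}] the points of $B(x,\ell)$ within distance $t$ of $\partial\OO$ have volume at most $\ell^2t/c_0$.
\end{itemize}
We also use the regular decomposition given by \cite[Theorem 4.6]{CM}, followed by a Sobolev extension. If $\OO$ is a Lipschitz set, $s\ge0$ and $F\in H^s(\curl;\OO)$, then there are $w$ and $\varphi$, defined on $\R^3$, such that
\begin{equation}\label{regdec}
F=w+\nabla\varphi\ \mbox{ in }\OO,\qquad
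\|w\|_{H^{s+1}(\R^3)}+\|\varphi\|_{H^{s+1}(\R^3)}\le C\|F\|_{H^s(\curl;\OO)}.
\end{equation}
In particular $F$ has a bounded extension to $H^s(\curl;\R^3)$, and smooth fields are dense in $H(\curl;\OO)$.

\subsection{The model problem}
Let $\Omega$ and $\Omega_1$ be Lipschitz sets with $\overline{\Omega}_1\subset\Omega$. We set $\Omega_2:=\Omega\setminus\overline\Omega_1$ and $\Gamma:=\partial\Omega_1$, and we abbreviate $(\cdot,\cdot)_{\Omega_j}$ to $(\cdot,\cdot)_j$. Let $\omega\ne0$ be the frequency. On the coefficients we assume:
\begin{itemize}
\item[{\bf A)}] $\eps$ and $\mu$ are $3\times3$ matrix fields whose restrictions to each $\Omega_j$ extend continuously to $\overline\Omega_j$, with invertible values;
\item[{\bf B)}] $\IM(\omega\eps)$ and $\IM(\omega\mu)$ are positive semi-definite.
\end{itemize}
Assumption {\bf B} is passivity. It holds in particular when $\omega$ is real and $\eps,\mu$ are Hermitian, with eigenvalues of any sign. Given $J_e,J_m\in L^2(\Omega)^3$, we consider the problem
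\begin{equation}\label{maxwell}
\left\{
\begin{aligned}
&\mbox{find }E\in H_0(\curl;\Omega)\mbox{ and }H\in H(\curl;\Omega)\mbox{ such that}\\
&\curl E-\omega\mu H=J_m,\qquad \curl H-\omega\eps E=J_e\quad\mbox{in }\Omega.
\end{aligned}
\right.
\end{equation}
Here $H$ is $i$ times the magnetic field. We call \eqref{maxwell} {\it well posed} if it has exactly one solution for all data. We call it {\it Fredholm} if its kernel has finite dimension and the data for which it is solvable have finite codimension.

\subsection{One field on each side}
We keep $E$ in $\Omega_1$ and $H$ in $\Omega_2$, and work in the Hilbert space
$$V:=H(\curl;\Omega_1)\times H(\curl;\Omega_2),$$
which carries no boundary or interface condition. For $(F,G)\in V$ choose extensions $\tilde F\in H_0(\curl;\Omega)$ and $\tilde G\in H(\curl;\Omega)$, and set
\begin{equation}\label{defb}
b(F,G):=\int_{\Omega_1}\big(\curl F\cdot\tilde G-F\cdot\curl\tilde G\big)
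=\int_{\Omega_2}\big(\tilde F\cdot\curl G-\curl\tilde F\cdot G\big).
\end{equation}
The two integrals agree by Green's formula on $\Omega$. Hence $b$ does not depend on the extensions, and it is bounded. For smooth fields it equals $\int_\Gamma(F\times G)\cdot n$, with $n$ pointing out of $\Omega_1$.

For $U=(E,H)$ and $W=(F,G)$ in $V$ we define
\begin{equation}\label{defa}
\begin{aligned}
a(U,W):={}&((\omega\mu)^{-1}\curl E,\curl F)_1-(\omega\eps E,F)_1-b(\bar F,H)\\
&+((\omega\eps)^{-1}\curl H,\curl G)_2-(\omega\mu H,G)_2-b(E,\bar G),
\end{aligned}
\end{equation}
$$
\mathcal F(W):=(J_e,F)_1+((\omega\mu)^{-1}J_m,\curl F)_1+(J_m,G)_2+((\omega\eps)^{-1}J_e,\curl G)_2 .
$$
When $W=U$ the two terms with $b$ have a real sum. Moreover $\IM c\ge0$ implies $\IM c^{-1}\le0$. Therefore {\bf B} gives
\begin{equation}\label{passive}
\IM a(U,U)\le0\qquad\forall U\in V.
\end{equation}
The variational problem reads
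\begin{equation}\label{var}
\mbox{find }U\in V\mbox{ such that }\quad a(U,W)=\mathcal F(W)\quad\forall W\in V.
\end{equation}

\begin{lem}\label{lem:equiv}
The map $(E,H)\mapsto(E_{|\Omega_1},H_{|\Omega_2})$ is a bijection from the solutions of \eqref{maxwell} to those of \eqref{var}. The operator associated with $a$ is invertible (respectively, Fredholm) if and only if \eqref{maxwell} is well posed (respectively, Fredholm).
\end{lem}

\begin{proof}
Given $U=(E,H)\in V$, complete the two fields by
\begin{equation}\label{recover}
H:=(\omega\mu)^{-1}(\curl E-J_m)\ \mbox{ in }\Omega_1,\qquad
E:=(\omega\eps)^{-1}(\curl H-J_e)\ \mbox{ in }\Omega_2 .
\end{equation}
Every solution of \eqref{maxwell} satisfies these relations. By \eqref{defb},
\begin{align*}
a(U,(F,0))-\mathcal F((F,0))&=(H,\curl\tilde F)_\Omega-(\omega\eps E+J_e,\tilde F)_1-(\curl H,\tilde F)_2,\\
a(U,(0,G))-\mathcal F((0,G))&=(E,\curl\tilde G)_\Omega-(\curl E,\tilde G)_1-(\omega\mu H+J_m,\tilde G)_2 .
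\end{align*}
The first expression vanishes for all $\tilde F\in H_0(\curl;\Omega)$ exactly when $H\in H(\curl;\Omega)$ and $\curl H=\omega\eps E+J_e$ in $\Omega_1$. The second vanishes for all $\tilde G\in H(\curl;\Omega)$ exactly when $E\in H_0(\curl;\Omega)$ and $\curl E=\omega\mu H+J_m$ in $\Omega_2$. This proves the first claim.

By the Riesz theorem, every bounded antilinear functional on $V$ is of the form $\mathcal F$ for some $J_e,J_m$. Hence the two problems have kernels of the same dimension and ranges of the same codimension.
\end{proof}

\subsection{The decomposition}
Let $Q$ be an open box containing $\overline\Omega$. Let $\TT_h$ belong to a shape-regular and quasi-uniform family of conforming decompositions of $\overline Q$ into closed tetrahedra, of maximum diameter $h$. It bears no relation to $\Gamma$ or to $\partial\Omega$.

For $j=1,2$ we select a subset $\TT_j\subset\TT_h$ containing every tetrahedron that meets $\Omega_j$. Deciding whether a tetrahedron barely meets $\Omega_j$ may be delicate, so we allow $\TT_j$ to contain others too, provided that each of them shares a face with one that meets $\Omega_j$. The interior of the union of the elements of $\TT_j$ is denoted by $\Omega_{j,h}$.

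\section{The discrete spaces}\label{sec:spaces}

\subsection{Generators and fields}
Fix $k\ge1$. Let $\mathcal N_h\subset H(\curl;Q)$ be the N\'ed\'elec space of the first kind and order $k$. On each tetrahedron it contains $\Po_{k-1}^3$ and is contained in $\Po_k^3$. The space of {\it generators} is
$$
\Gh:=\{\gU=(\gE,\gH):\ \gE\in{\mathcal N_h}_{|\Omega_{1,h}},\ \gH\in{\mathcal N_h}_{|\Omega_{2,h}}\}.
$$
Following the convention of \cite{BBMR}, a hat denotes the function that a generator produces:
$$\fU:=(\gE_{|\Omega_1},\gH_{|\Omega_2})\in V .$$

\begin{remark}
The map $\gU\mapsto\fU$ need not be injective, since a basis function may live only on tetrahedra that miss $\Omega_j$. Even when it is injective, small cuts make its inverse arbitrarily large. We remove none of these idle, or nearly idle, generators.\hfill\qed
\end{remark}

\subsection{Interpolation of test fields}
Let $\pi^0$, $\pi^1$, $\pi^2$ be the smoothed projections of \cite{CW}, see also \cite[Theorem 5.9]{AFW}. They map $L^2(Q)$ and $L^2(Q)^3$ onto the Lagrange, N\'ed\'elec and Raviart--Thomas spaces of order $k$, and they satisfy
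\begin{equation}\label{proj}
\begin{gathered}
\nabla\pi^0=\pi^1\nabla,\qquad\curl\pi^1=\pi^2\curl,\\
\|v-\pi^lv\|_Q\le Ch^s\|v\|_{H^s(Q)}\qquad(0\le s\le k,\ l=0,1,2).
\end{gathered}
\end{equation}
They are used only in the proofs.

\begin{lem}\label{lem:test}
For every $W\in V$ there are $\gW=(\gF,\gG)\in\Gh$, $\eta_j\in H(\curl;\R^3)$ and $\zeta_j\in H^1(\R^3)$, with $\eta_1$ and $\zeta_1$ compactly supported in $\Omega$, such that
\begin{equation}\label{diff}
W-\fW=\big((\eta_1+\nabla\zeta_1)_{|\Omega_1},\,(\eta_2+\nabla\zeta_2)_{|\Omega_2}\big),
\end{equation}
\begin{equation}\label{testb}
\|\gF\|_{H(\curl;\Omega_{1,h})}+\|\gG\|_{H(\curl;\Omega_{2,h})}\le C\|W\|_V,
\end{equation}
\begin{equation}\label{etab}
h^{-1}\big(\|\eta_j\|+\|\zeta_j\|\big)+\|\curl\eta_j\|+\|\nabla\zeta_j\|\le C\|W\|_V .
\end{equation}
\end{lem}

\begin{proof}
Write the $j$-th component of $W$ as $w+\nabla\varphi$, using \eqref{regdec} with $s=0$. As the $j$-th component of $\gW$ take the restriction to $\Omega_{j,h}$ of
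$$\pi^1(w+\nabla\varphi)=\pi^1w+\nabla\pi^0\varphi .$$
Fix a smooth function $\chi_j$ equal to $1$ near $\overline\Omega_j$, with compact support in $\Omega$ for $j=1$ and in $Q$ for $j=2$. Set $\eta_j:=\chi_j(w-\pi^1w)$ and $\zeta_j:=\chi_j(\varphi-\pi^0\varphi)$. Then \eqref{diff} holds, and the bounds follow from \eqref{proj} with $s=0$ and $s=1$.
\end{proof}

\section{The stabilization and the global $a_h$}\label{sec:stab}

\subsection{The stabilizing form}
Let $q$ be a vector field on $\Omega_{j,h}$ that belongs to $\Po_k^3$ on each $T\in\TT_j$. We denote by $q_T$ the polynomial, defined on all of $\R^3$, that agrees with $q$ on $T$. For two such fields we set
$$
\sigma_j(q,q'):=\sum_{T\sim T'}\int_{T\cup T'}(q_T-q_{T'})\cdot\overline{(q'_T-q'_{T'})},
\qquad |q|_{\sigma_j}:=\sigma_j(q,q)^{1/2}.
$$
The sum runs over {\bf all} the pairs of elements of $\TT_j$ that share a face, near to the interface or not. By equivalence of norms on $\Po_k$,
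\begin{equation}\label{sigup}
\|q_T-q_{T'}\|_{T\cup T'}\le C\|q\|_{T\cup T'},\qquad |q|_{\sigma_j}\le C\|q\|_{\Omega_{j,h}} .
\end{equation}
For generators $\gU=(\gE,\gH)$ and $\gW=(\gF,\gG)$ we define
$$
S(\gU,\gW):=\sigma_1(\gE,\gF)+\sigma_1(\curl\gE,\curl\gF)+\sigma_2(\gH,\gG)+\sigma_2(\curl\gH,\curl\gG),
$$
$$
|\gU|_S^2:=S(\gU,\gU),\qquad\|\gU\|_S^2:=\|\fU\|_V^2+|\gU|_S^2 .
$$
We fix {\it any} $\gamma>0$ and set
\begin{equation}\label{defah}
a_h(\gU,\gW):=a(\fU,\fW)-i\gamma\,S(\gU,\gW).
\end{equation}

\begin{remark}
The form $S$ involves neither the coefficients nor the frequency. To compute $b$ one can use the first integral in \eqref{defb}, extending the generator by setting its remaining degrees of freedom to zero. Only tetrahedra near $\Gamma$ then contribute. As in \cite{BBMR}, a bound of $|\gU|_S$ by $\|\fU\|_V$ is false in general, and it will not be needed.\hfill\qed
\end{remark}

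\subsection{What the stabilization controls}
For $g\in L^2(\R^3)^3$ and $t>0$ we set
$$\tau(g;t):=\sup_{|y|\le t}\|g(\cdot+y)-g\| .$$
For a continuous matrix field $c$ on $\overline\Omega_j$, we denote by $\osc(c;t)$ the maximum of $|c(x)-c(x')|$ over $|x-x'|\le t$. From now on $\ell_0$ and $c_0$ are valid for both $\Omega_1$ and $\Omega_2$, and $20h\le\ell_0$.

\begin{lem}\label{lem:trans}
Let $q$ be piecewise in $\Po_k^3$ on $\TT_j$. Then
\begin{equation}\label{lower}
\|q\|_{\Omega_{j,h}}\le C\big(\|q\|_{\Omega_j}+|q|_{\sigma_j}\big).
\end{equation}
Let moreover $c$ be continuous on $\overline\Omega_j$, and let $g$ be equal to $cq$ in $\Om_j$ and to zero elsewhere. For every $\nu\ge2$ with $5\nu^2h\le\ell_0$,
\begin{equation}\label{trans}
\tau(g;\nu h)\le C\big(\nu^{-1/2}+\osc(c;\nu h)\big)\|q\|_{\Omega_j}+C_\nu|q|_{\sigma_j}.
\end{equation}
Both constants may depend on $\max|c|$, but $C$ does not depend on $\nu$.
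\end{lem}

\begin{proof}
Set $\ell:=\nu^2h$. Choose a maximal family of points $x_i\in\Omega_j$ at mutual distance at least $\ell$, and write $tB_i:=B(x_i,t\ell)$. The balls $B_i$ cover $\Omega_j$. The balls $2B_i$ cover all points within distance $\ell$ of $\Omega_j$, and hence $\Omega_{j,h}$. For each fixed $t$, the overlap of the balls $tB_i$ is bounded in terms of $t$ only. Let $T_i$ be a tetrahedron containing $x_i$, and let $p_i:=q_{T_i}$.

{\it Step 1: $q$ is close to $p_i$ on $3B_i$.} Let $T\in\TT_j$ meet $3B_i$. Then $T$, or one of its face neighbours, contains a point of $\Omega_j\cap5B_i$. By {\bf G2} this point is joined to $x_i$ by a path in $\Omega_j$ of length at most $5\ell/c_0$. Since $\Omega_j$ is open, we can perturb the path so that it starts and ends in the interiors of the two tetrahedra and avoids the edges of the mesh.

We obtain a chain of distinct elements of $\TT_j$ leading from $T_i$ to $T$, in which consecutive elements share a face. The chain lies in $\Lambda B_i$, with $\Lambda$ depending only on $c_0$. This ball contains at most $C_\nu$ tetrahedra, and each of them, say $T'$, satisfies $\|p\|_{3B_i}\le C_\nu\|p\|_{T'}$ for all $p\in\Po_k^3$. We write $q_T-p_i$ as a telescopic sum along the chain, and then sum over $T$. This gives
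$$
\|q-p_i\|^2_{3B_i\cap\Omega_{j,h}}\le C_\nu\sum_{T'\sim T'',\ T'\cup T''\subset\Lambda B_i}\|q_{T'}-q_{T''}\|^2_{T'\cup T''}.
$$
With $m_i:=\|p_i\|_{B_i\cap\Omega_j}$, the bounded overlap yields
\begin{equation}\label{step1}
\sum_i\|q-p_i\|^2_{3B_i\cap\Omega_{j,h}}\le C_\nu|q|_{\sigma_j}^2,
\qquad
\sum_im_i^2\le C\|q\|_{\Omega_j}^2+C_\nu|q|_{\sigma_j}^2 .
\end{equation}

{\it Step 2: $p_i$ varies on the scale $\ell$.} By {\bf G1} and scaling,
\begin{equation}\label{step2}
\|p_i\|_{L^\infty(3B_i)}+\ell\,\|\nabla p_i\|_{L^\infty(3B_i)}\le C\ell^{-3/2}m_i,
\end{equation}
with $C$ independent of $\nu$. Taking $\nu=2$ in \eqref{step1} and \eqref{step2} proves \eqref{lower}.

{\it Step 3: translations.} Let $|y|\le\nu h=\ell/\nu$. The function $g(\cdot+y)-g$ vanishes outside the union of the balls $2B_i$, and $x\in2B_i$ implies $x+y\in3B_i$. Let $g_i$ be equal to $cp_i$ in $\Omega_j$ and to zero elsewhere, and let $x\in2B_i$.

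If both $x$ and $x+y$ belong to $\Omega_j$, then \eqref{step2} gives
$$|g_i(x+y)-g_i(x)|\le C\big(\osc(c;\nu h)+\nu^{-1}\big)\ell^{-3/2}m_i .$$
If exactly one of them does, then the difference is at most $C\ell^{-3/2}m_i$, and $x$ is within distance $|y|$ of $\partial\Omega_j$. By {\bf G3}, such points $x$ have volume at most $C\ell^3/\nu$. Hence
$$
\|g_i(\cdot+y)-g_i\|_{2B_i}^2\le C\big(\osc(c;\nu h)^2+\nu^{-1}\big)m_i^2 .
$$
Replacing $g_i$ by $g$ changes the norm on the left by at most $C\|q-p_i\|_{3B_i\cap\Omega_j}$. Summing over $i$ and using \eqref{step1} we obtain \eqref{trans}.
\end{proof}

By \eqref{sigup} and \eqref{lower}, $\|\cdot\|_S$ is uniformly equivalent to the norm of $H(\curl;\Omega_{1,h})\times H(\curl;\Omega_{2,h})$. In particular it is a norm on $\Gh$, and the generator of Lemma \ref{lem:test} satisfies
\begin{equation}\label{testS}
\|\gW\|_S\le C\|W\|_V .
\end{equation}

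\subsection{Testing with arbitrary fields}
For the eigenvalue problem we shall need a perturbation of finite rank. Let $P$ be the orthogonal projection of $V$ onto a fixed finite dimensional subspace, and set
$$
a^P(U,W):=a(U,W)+(PU,W)_V,\qquad a_h^P(\gU,\gW):=a_h(\gU,\gW)+(P\fU,\fW)_V .
$$
The form $a^P$ still satisfies \eqref{passive}. For the source problem we take $P=0$.

\begin{prop}\label{prop:res}
For every $\delta>0$ there are $h_\delta>0$ and $C_\delta$ with the following property. If $h\le h_\delta$, $W\in V$, and $\gW$ is given by Lemma \ref{lem:test}, then
\begin{equation}\label{res}
|a^P(\fU,W-\fW)|\le\big(\delta\|\fU\|_V+C_\delta|\gU|_S\big)\|W\|_V\qquad\forall\,\gU\in\Gh .
\end{equation}
\end{prop}

\begin{proof}
We may assume $\|W\|_V=1$. Let $g\in L^2(\R^3)^3$, and let $g_\nu$ be its convolution with a standard mollifier of radius $\nu h$. Then
$$\|g-g_\nu\|\le\tau(g;\nu h),\qquad\|\nabla g_\nu\|\le C(\nu h)^{-1}\|g\| .$$
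Integrating by parts on $\R^3$, we have
\begin{align*}
(g,\curl\eta_j)&=(g-g_\nu,\curl\eta_j)+(\curl g_\nu,\eta_j),\\
(g,\nabla\zeta_j)&=(g-g_\nu,\nabla\zeta_j)-({\rm div}\,g_\nu,\zeta_j).
\end{align*}
Hence \eqref{etab} gives
\begin{equation}\label{pair}
|(g,\eta_j)|+|(g,\curl\eta_j)|+|(g,\nabla\zeta_j)|\le C\big((h+\nu^{-1})\|g\|+\tau(g;\nu h)\big).
\end{equation}

The fields $\eta_j+\nabla\zeta_j$ are admissible extensions in \eqref{defb}. Therefore, for $\gU=(\gE,\gH)$,
\begin{align*}
a(\fU,W-\fW)={}&((\omega\mu)^{-1}\curl\gE,\curl\eta_1)_1-(\omega\eps\gE,\eta_1+\nabla\zeta_1)_1\\
&+((\omega\eps)^{-1}\curl\gH,\curl\eta_2)_2-(\omega\mu\gH,\eta_2+\nabla\zeta_2)_2\\
&-(\curl\gH,\eta_1+\nabla\zeta_1)_2+(\gH,\curl\eta_1)_2\\
&-(\curl\gE,\eta_2+\nabla\zeta_2)_1+(\gE,\curl\eta_2)_1 .
\end{align*}
Each term is of the type estimated in \eqref{pair}, with $g$ as in Lemma \ref{lem:trans}. Here $q$ is one of $\gE$, $\curl\gE$, $\gH$, $\curl\gH$, and $c$ is the identity, $(\omega\eps)^{\pm1}$ or $(\omega\mu)^{\pm1}$.

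Next, let $\{X_l\}$ be an orthonormal basis of the range of $P$, so that
$$(P\fU,W-\fW)_V=\sum_l(\fU,X_l)_V\,(X_l,W-\fW)_V .$$
We estimate $(X_l,W-\fW)_V$ by \eqref{pair}, where $g$ is now a component of $X_l$ or its curl, extended by zero. These finitely many functions $g$ are fixed, so $\tau(g;t)\to0$ as $t\to0$.

Altogether, for $\nu\ge2$ and $5\nu^2h\le\ell_0$,
$$
|a^P(\fU,W-\fW)|\le C\big(h+\nu^{-1/2}+\vartheta(\nu h)\big)\|\fU\|_V+C_\nu|\gU|_S,
$$
where $\vartheta$ depends only on the coefficients and on $P$, and $\vartheta(t)\to0$ as $t\to0$. We conclude by choosing first $\nu$ large and then $h_\delta$ small.
\end{proof}

\section{The discretized problem}\label{sec:disc}

The approximation of \eqref{var} is
\begin{equation}\label{varh}
\left\{
\begin{aligned}
&\mbox{find }\gU_h\in\Gh\mbox{ such that}\\
&a_h(\gU_h,\gW)=\mathcal F(\fW)\qquad\forall\,\gW\in\Gh .
\end{aligned}
\right.
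\end{equation}
We measure the interpolation error of $U\in V$ by
\begin{equation}\label{defE}
\EE_h(U):=\inf_{\gU_I\in\Gh}\big(\|U-\fU_I\|_V+|\gU_I|_S\big).
\end{equation}
Proposition \ref{prop:interp}, whose proof does not use the present section, shows that $\EE_h(U)\to0$ for every $U\in V$.

\subsection{Stability}

\begin{prop}\label{prop:stab}
Assume {\bf A} and {\bf B}, and assume that the operator associated with $a^P$ is invertible. Then there are $h_0,\beta>0$ such that, for $h\le h_0$,
\begin{equation}\label{infsup}
\sup_{\gW\ne0}\frac{|a_h^P(\gU,\gW)|}{\|\gW\|_S}\ge\beta\,\|\gU\|_S\qquad\forall\,\gU\in\Gh .
\end{equation}
Given $U\in V$, there is thus a unique $\gU_h$ such that $a_h^P(\gU_h,\gW)=a^P(U,\fW)$ for all $\gW\in\Gh$, and
\begin{equation}\label{cea}
\|U-\fU_h\|_V+|\gU_h|_S\le C\,\EE_h(U).
\end{equation}
The same holds for the adjoint problem $a_h^P(\gW,\gU_h)=a^P(\fW,U)$.
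\end{prop}

\begin{proof}
Let $\rho$ denote the left-hand side of \eqref{infsup}. Testing with $\gU$ and using \eqref{passive}, we find
\begin{equation}\label{imag}
\gamma|\gU|_S^2\le-\IM a_h^P(\gU,\gU)\le\rho\,\|\gU\|_S .
\end{equation}
Let $\alpha>0$ be the inf-sup constant of $a^P$ on $V$. Choose $W\in V$ with $\|W\|_V=1$ and $|a^P(\fU,W)|\ge\alpha\|\fU\|_V$, and let $\gW$ be given by Lemma \ref{lem:test}. We split
$$
a^P(\fU,W)=a^P(\fU,W-\fW)+a_h^P(\gU,\gW)+i\gamma S(\gU,\gW).
$$
To the first term we apply \eqref{res} with $\delta=\alpha/2$, and to the other two \eqref{testS}. For $h\le h_0:=h_\delta$ we get
$$
\alpha\|\fU\|_V\le\frac\alpha2\|\fU\|_V+C|\gU|_S+C\rho .
$$
Together with \eqref{imag}, this gives
$$\|\gU\|_S\le C\rho+C|\gU|_S\le C\rho+C\big(\rho\|\gU\|_S\big)^{1/2},$$
and \eqref{infsup} follows from Young's inequality.

The linear system is square, so it is uniquely solvable. For every $\gU_I\in\Gh$,
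$$
a_h^P(\gU_h-\gU_I,\gW)=a^P(U-\fU_I,\fW)+i\gamma S(\gU_I,\gW).
$$
Hence $\|\gU_h-\gU_I\|_S\le C(\|U-\fU_I\|_V+|\gU_I|_S)$, and the triangle inequality gives \eqref{cea}. In finite dimension a form and its adjoint have the same inf-sup constant, so the last argument also applies to the adjoint problem.
\end{proof}

\subsection{Error estimates}
Lemma \ref{lem:equiv} and Proposition \ref{prop:stab}, with $P=0$, give the following result.

\begin{thm}\label{thm:source}
Assume {\bf A} and {\bf B}, and let \eqref{maxwell} be well posed. Then there are $h_0>0$ and $C$ such that, for $h\le h_0$ and all data in $L^2$, problem \eqref{varh} has a unique solution $\gU_h$. If $U$ is the solution of \eqref{var}, then
$$
\|U-\fU_h\|_V+|\gU_h|_S\le C\,\EE_h(U).
$$
\end{thm}

The constants depend on the medium only through the inf-sup constant of $a$, and through the bounds and moduli of continuity of $(\omega\eps)^{\pm1}$ and $(\omega\mu)^{\pm1}$. In particular they remain bounded when a constant absorption tends to zero, provided that the lossless problem is well posed.

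\begin{remark}[Well-posedness is necessary]
Suppose that \eqref{infsup} holds, with $P=0$ and a fixed $\beta$, along a sequence $h\to0$. For every $\gU_I\in\Gh$ we then have
$$\beta\|\fU_I\|_V\le\sup_{\|W\|_V=1}|a(\fU_I,W)|+\gamma|\gU_I|_S .$$
Since $\EE_h(U)\to0$, it follows that $\beta\|U\|_V\le\sup_{\|W\|_V=1}|a(U,W)|$ for all $U\in V$. The same is true for the adjoint form. Hence \eqref{maxwell} is well posed.\hfill\qed
\end{remark}

\begin{remark}[Conditioning]
Let $\|\gU\|_0$ be the norm of $L^2(\Omega_{1,h})^3\times L^2(\Omega_{2,h})^3$. By \eqref{sigup}, \eqref{lower} and an inverse inequality, $C^{-1}\|\gU\|_0\le\|\gU\|_S\le Ch^{-1}\|\gU\|_0$. With the usual local basis normalized in $L^2$, the condition number of \eqref{varh} is therefore $O(h^{-2})$, however the mesh is cut.\hfill\qed
\end{remark}

\subsection{Eigenfrequencies}
We now let the coefficients depend on the frequency, near a real $\omega_0\ne0$. We assume:
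\begin{itemize}
\item[{\bf C)}] $\eps(\omega)$ and $\mu(\omega)$ are holomorphic near $\omega_0$, with values in the Banach space of matrix fields that are continuous on each $\overline\Omega_j$. At $\omega_0$ they are Hermitian and invertible, and $\partial_\omega(\omega\eps)$ and $\partial_\omega(\omega\mu)$ are Hermitian and uniformly positive definite.
\end{itemize}
The last condition is the positivity of the stored energy, and it leaves the signs of $\eps$ and $\mu$ free. For instance, the Drude law $\eps=1-\omega_p^2/\omega^2$ has $\partial_\omega(\omega\eps)=1+\omega_p^2/\omega^2$.

We write $a_\omega$ and $a_{h,\omega}$ for the forms \eqref{defa} and \eqref{defah}. They are holomorphic in $\omega$. The {\it discrete eigenvalues} are the zeros of the determinant of the matrix of $a_{h,\omega}$, counted with their order.

\begin{thm}\label{thm:eig}
Assume {\bf C}, and let \eqref{maxwell} be Fredholm at $\omega_0$. Let $\KK\subset V$ be the kernel of $a_{\omega_0}$, and let $N\ge0$ be its dimension. Set
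$$e_h:=\sup\{\EE_h(X):\ X\in\KK,\ \|X\|_V\le1\}.$$
Then there are $r,h_0,C>0$ such that, for $h\le h_0$, the disc $|\omega-\omega_0|\le r$ contains exactly $N$ discrete eigenvalues. If $\omega_h$ is one of them and $a_{h,\omega_h}(\gU,\cdot)=0$, then
\begin{equation}\label{eigest}
|\omega_h-\omega_0|\le Ce_h^2,\qquad {\rm dist}_V(\fU,\KK)\le Ce_h\|\fU\|_V .
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1: reduction to $\KK$.} Let $P$ be the orthogonal projection onto $\KK$. The form $a_{\omega_0}$ is Hermitian, and it is Fredholm by Lemma \ref{lem:equiv}. Hence $a^P_{\omega_0}$ is invertible, and Proposition \ref{prop:stab} applies at $\omega_0$.

The norm of $a_\omega-a_{\omega_0}$ is at most $C|\omega-\omega_0|$. So there is $r>0$, independent of $h$, such that $a^P_{h,\omega}$ satisfies \eqref{infsup} with constant $\beta/2$ for $|\omega-\omega_0|\le2r$. If $N=0$ this finishes the proof, and we assume $N\ge1$. Since $\KK$ has finite dimension, $e_h\to0$.

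For $X\in\KK$ define $Z_h(\omega)X\in\Gh$ and $M_h(\omega)X\in\KK$ by
$$
a^P_{h,\omega}(Z_h(\omega)X,\gW)=(X,\fW)_V\quad\forall\,\gW\in\Gh,
\qquad
M_h(\omega)X:=X-P\widehat Z_h(\omega)X,
$$
where $\widehat Z_h(\omega)X$ is the field generated by $Z_h(\omega)X$. Both $Z_h$ and $M_h$ are holomorphic on the disc of radius $2r$, and bounded uniformly in $h$. The identity $\det(I-AB)=\det(I-BA)$ gives
$$
\det a_{h,\omega}=\det a^P_{h,\omega}\,\det M_h(\omega).
$$
Thus the discrete eigenvalues in this disc are the zeros of $\det M_h$, with the same orders.

{\it Step 2: $M_h$ and its derivative at $\omega_0$.} In this step all forms are taken at $\omega_0$. Let $X,Y\in\KK$ have norm one, and let $\gU_h:=Z_h(\omega_0)X$. For all $W\in V$ we have $a^P(X,W)=(X,W)_V$ and $a^P(W,Y)=(W,Y)_V$. Define $\gY_h$ by
$$a_h^P(\gW,\gY_h)=(\fW,Y)_V\qquad\forall\,\gW\in\Gh .$$
By Proposition \ref{prop:stab},
\begin{equation}\label{XY}
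\|X-\fU_h\|_V+|\gU_h|_S+\|Y-\fY_h\|_V+|\gY_h|_S\le Ce_h .
\end{equation}
The equation for $\gU_h$ gives $a^P(X-\fU_h,\fY_h)=-i\gamma S(\gU_h,\gY_h)$. Therefore
$$
(M_h(\omega_0)X,Y)_V=a^P(X-\fU_h,Y)=a^P(X-\fU_h,Y-\fY_h)-i\gamma S(\gU_h,\gY_h),
$$
and $\|M_h(\omega_0)\|\le Ce_h^2$.

Let $a'$ be the derivative of $a_\omega$ at $\omega_0$. We differentiate the equation that defines $Z_h$ and test it with $\gY_h$. Using \eqref{XY}, we obtain
$$
(M_h'(\omega_0)X,Y)_V=-a_h^P(Z_h'(\omega_0)X,\gY_h)=a'(\fU_h,\fY_h)=a'(X,Y)+O(e_h).
$$
The form $b$ does not depend on $\omega$, and $(c^{-1})'=-c^{-1}c'c^{-1}$. Hence {\bf C} implies $a'(U,U)\le-C^{-1}\|U\|_V^2$ for all $U\in V$. The operator $L$ on $\KK$ defined by $(LX,Y)_V=a'(X,Y)$ is therefore invertible.

{\it Step 3: counting the zeros.} Let $z:=\omega-\omega_0$. By Step 2 and Cauchy's estimates, for $|z|\le r$,
$$
M_h(\omega)=zL+R_h(z),\qquad\|R_h(z)\|\le C_1\big(e_h^2+e_h|z|+|z|^2\big).
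$$
Set $\lambda:=\|L^{-1}\|^{-1}$. We reduce $r$, and then $h_0$, so that $C_1r\le\lambda/4$, $C_1e_h\le\lambda/4$ and $4C_1e_h^2/\lambda<r$. Then
$$\|R_h(z)\|<\lambda|z|\qquad\mbox{for }\ 4C_1e_h^2/\lambda<|z|\le r .$$
For such $z$ the operator $zL+tR_h(z)$ is invertible for all $t\in[0,1]$. By the argument principle, $\det M_h$ has as many zeros in $|z|\le r$ as $\det(zL)$, that is $N$. All of them satisfy $|z|\le4C_1e_h^2/\lambda$.

Finally, if $a_{h,\omega_h}(\gU,\cdot)=0$, then $\gU=Z_h(\omega_h)X$ with $X:=P\fU$. Cauchy's estimates and \eqref{XY} give
$$\|\fU-X\|_V\le C\big(|\omega_h-\omega_0|+e_h\big)\|X\|_V\le Ce_h\|\fU\|_V .\qedhere$$
\end{proof}

\begin{remark}[No spurious eigenvalues]
Let $I$ be a compact real interval at each point of which the hypotheses of Theorem \ref{thm:eig} hold. Cover $I$ by finitely many of the open discs given by the theorem. Their union is a complex neighbourhood of $I$, independent of $h$. In it, for small $h$, the discrete eigenvalues correspond one to one, with multiplicity, to the exact eigenvalues in $I$, and converge to them. The discrete eigenvalues need not be real, but their imaginary parts are bounded by \eqref{eigest}.\hfill\qed
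\end{remark}

\section{Interpolation estimates}\label{sec:interp}

It remains to choose a generator $\gU_I$ that makes both terms in \eqref{defE} small.

\subsection{Construction of $\gU_I$}
Let $U=(E,H)\in V$. By \eqref{regdec} we extend $E$ from $\Omega_1$, and $H$ from $\Omega_2$, to fields $\tilde E$ and $\tilde H$ on $\R^3$ with the same regularity. These are not the physical fields on the other side of $\Gamma$, and they appear only in the proof. We set
$$
\gU_I:=\big((\pi^1\tilde E)_{|\Omega_{1,h}},\,(\pi^1\tilde H)_{|\Omega_{2,h}}\big).
$$
No compatibility between the two components is required. We write
$$\|U\|_{V^s}:=\|E\|_{H^s(\curl;\Omega_1)}+\|H\|_{H^s(\curl;\Omega_2)},$$
and we denote by $V^s$ the space on which this norm is finite.

\begin{prop}\label{prop:interp}
If $U\in V^s$ with $0<s\le k$, then $\EE_h(U)\le Ch^s\|U\|_{V^s}$. For every $U\in V$ we have $\EE_h(U)\to0$ as $h\to0$.
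\end{prop}

\begin{proof}
Let $g$ be one of the fields $\tilde E$, $\curl\tilde E$, $\tilde H$, $\curl\tilde H$, so that $\|g\|_{H^s(\R^3)}\le C\|U\|_{V^s}$. Let $q$ be the corresponding component of $\gU_I$, or its curl, defined on $\Omega_{j,h}$. By \eqref{proj}, $q$ is the restriction of $\pi^1g$ or of $\pi^2g$, and
$$\|g-q\|_{\Omega_{j,h}}\le Ch^s\|g\|_{H^s(\R^3)} .$$
This bounds $\|U-\fU_I\|_V$.

For a pair $T\sim T'$, let $B$ be a ball of radius $2h$ containing both tetrahedra. By the Bramble--Hilbert lemma there is $p\in\Po_{k-1}^3$ with $\|g-p\|_B\le Ch^s|g|_{H^s(B)}$. The first bound in \eqref{sigup}, applied to $q-p$, gives
$$
\|q_T-q_{T'}\|_{T\cup T'}\le C\|q-p\|_{T\cup T'}\le C\big(\|q-g\|_{T\cup T'}+h^s|g|_{H^s(B)}\big).
$$
The balls $B$ have bounded overlap. Squaring and summing we get $|q|_{\sigma_j}\le Ch^s\|g\|_{H^s(\R^3)}$, which bounds $|\gU_I|_S$.

The last claim follows from $\EE_h(U)\le\|U-U'\|_V+\EE_h(U')$ and from the density of smooth pairs $U'$ in $V$.
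\end{proof}

\subsection{The final error estimates}
Inserting Proposition \ref{prop:interp} into Theorems \ref{thm:source} and \ref{thm:eig} proves the rates announced in the Introduction.

\begin{thm}\label{thm:final}
Let $k\ge1$, $\gamma>0$ and $0<s\le k$, and let $h$ be small enough.

{\rm (i)} Assume {\bf A} and {\bf B}, and let \eqref{maxwell} be well posed, with solution $(E,H)$. Let $U=(E_{|\Omega_1},H_{|\Omega_2})$, and let $\gU_h=(\gE_h,\gH_h)$ solve \eqref{varh}. Then $\fU_h\to U$ in $V$ as $h\to0$. If $U\in V^s$, then
$$
\|E-\gE_h\|_{H(\curl;\Omega_1)}+\|H-\gH_h\|_{H(\curl;\Omega_2)}\le Ch^s\|U\|_{V^s}.
$$
The approximations of $H$ in $\Omega_1$ and of $E$ in $\Omega_2$ obtained from \eqref{recover} satisfy the same bound in $L^2$.

{\rm (ii)} Assume {\bf C}, and let \eqref{maxwell} be Fredholm at $\omega_0$, with kernel $\KK$ of dimension $N$. Then a fixed disc centred at $\omega_0$ contains exactly $N$ discrete eigenvalues $\omega_h$, and they converge to $\omega_0$. If $\KK\subset V^s$, then these eigenvalues and their eigenvectors $\gU$ satisfy
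$$
|\omega_h-\omega_0|\le Ch^{2s},\qquad {\rm dist}_V(\fU,\KK)\le Ch^s\|\fU\|_V .
$$

The constants, and the threshold on $h$, do not depend on how $\Gamma$ and $\partial\Omega$ cut the mesh.
\end{thm}

\end{document}
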